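# Online Inference in Student-t Regression: Sharp Thresholds for Tractability and Multi-modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a Student-t linear regression model with $\nu$ degrees of freedom, $d$ coefficients and unknown scale is fitted to a stream of i.i.d. observations. The responses may follow any conditional distribution with a logarithmic moment, so the expected log-likelihood may have several modes. For every $\nu>1$ and every log-concave distribution of the covariates, we construct an online estimator that comes within $\mathrm{poly}(d)\,t^{-1/2+\eta}$ of the *global* maximum at every time $t$, where $\eta>0$ is arbitrary. The threshold is sharp: for $\nu\le1$ the problem is NP-hard, even with Gaussian covariates. It is also NP-hard for every $\nu$ if the scale is held fixed. We then determine, for an arbitrary design, when multi-modality can occur. Apart from a boundary case, the likelihood is uni-modal for all responses exactly when no fraction $1/(\nu+1)$ of the design carries half of the sum of squares of a linear predictor. For Gaussian covariates this second threshold is $\nu\approx7.06$.

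## 1 Introduction

Let $Y_t=(Z_t,X_t)$, $t\ge1$, be i.i.d. copies of a pair $Y=(Z,X)$ in $\mathbb R\times\mathbb R^d$. We fit the Student-t linear regression model (Lange et al., 1989)
$$f_\theta(z|x)=c_\nu\,s^\nu\big(s^2+(z-\beta^Tx)^2\big)^{-\frac{\nu+1}2},\qquad\theta=(\beta,s)\in\Theta:=\mathbb R^d\times(0,\infty),$$
where $s/\sqrt\nu$ is the usual scale parameter. The model is not assumed to be correct. Put $q=\nu/(\nu+1)$ and $\alpha=1-q$. Maximizing $\mathbb E[\log f_\theta(Z|X)]$ is the same as minimizing
$$F(\theta)=\mathbb E[\ell_\theta(Y)],\qquad\ell_\theta(z,x)=\log|z-\beta^Tx+\mathrm is|-q\log s,\tag{1}$$
where $\mathrm i^2=-1$. The minimizer need not be unique, so we measure the error by $\mathcal E(\theta)=F(\theta)-\inf F$.

The usual online method is stochastic approximation (SA). With $r_t=Z_t-\beta_{t-1}^TX_t$ and $w_t=s_{t-1}^2/(s_{t-1}^2+r_t^2)$, a scale equivariant version is
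$$\beta_t=\beta_{t-1}+\gamma_tw_tr_tX_t,\qquad s_t=s_{t-1}e^{\gamma_t(q-w_t)}.\tag{2}$$
Since $F$ is not convex, SA may settle in the wrong mode. Gerber and Heine (2018) gave an online algorithm that eventually finds the global mode of a general likelihood, with Student-t regression as their main application. Its cost is exponential in $d$. They concluded that a fast global search requires special structure in the model, and for Student-t regression they designed a search on heuristic grounds.

We show that this model has such structure, and we find exactly where the structure disappears.

- **For $\nu>1$ the global mode can be found in polynomial time** (Theorem 1). For any log-concave covariates, an online algorithm achieves $\mathcal E\le\varepsilon$ after $\mathrm{poly}(d)\,\varepsilon^{-2-\eta}$ observations and operations. No separation between modes and no non-degeneracy of the optimum is assumed.
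- **For $\nu\le1$ the same problem is NP-hard** (Theorem 2), already for Gaussian covariates. This range includes Cauchy regression. If the scale is fixed, the problem is NP-hard for all $\nu$.
- **One number, computed from the design alone, decides whether multi-modality is possible** (Theorem 3). When it is below $1/2$, the recursion (2) converges to the global optimum from every starting point.

Without covariates, the joint location–scale likelihood is known to be uni-modal for $\nu\ge1$ (Copas, 1975; Kent and Tyler, 1991). This fails in regression (see Gabrielsen, 1982; Crisp, 1994), and we know of no earlier sharp criterion. Results on the landscape of non-convex M-estimation assume that the responses follow a regression model (Loh, 2017; Mei et al., 2018; Montanari and Saeed, 2026).

For arbitrary responses, the closest work is in agnostic learning of classifiers. There, additive error $\varepsilon$ is reached in time $d^{C(\varepsilon)}$, with $C(\varepsilon)\to\infty$ as $\varepsilon\to0$ (Diakonikolas et al., 2021, 2026; Tikhonov and Vasilyan, 2026). For halfspaces and ReLUs this growth is unavoidable under cryptographic assumptions (Diakonikolas et al., 2023). In Theorem 1 the exponent of $d$ does not depend on $\varepsilon$.

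Sections 1.1 and 1.2 explain the two ideas behind the estimator, and Section 2 defines it. Section 3 gives the results on hardness and uni-modality, Section 4 gives examples, and Section 5 concludes. All proofs are in the Supplementary Material.

Throughout, $\mathbb E\log(1+|Z|)<\infty$, $\mathbb E|X|^2<\infty$ and $\mathbb E[XX^T]$ is invertible. We write $|\cdot|$ for the Euclidean norm of a vector or tensor.

### 1.1 From the scale equation to a low dimensional problem

With $r=Z-\beta^TX$ and $w=s^2/(s^2+r^2)$, the stationary points of $F$ are the solutions of
$$\mathbb E[wrX]=0,\qquad\mathbb E[w]=q.\tag{3}$$
Let $\theta_\star$ be a minimizer, and put $e=(Z-\beta_\star^TX)/s_\star$ and $\rho(x)=\frac12\log(1+x^2)$. At $\theta_\star$ we have $\rho''(e)=2w^2-w$. The second equation in (3), with Jensen's inequality for the first bound, gives
$$\mathbb E[\rho''(e)]\ge\lambda:=q(2q-1),\qquad\mathbb P(|e|\le x)\ge q-x^{-2}\quad(x>0).\tag{4}$$
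Note that $\lambda>0$ exactly when $\nu>1$.

The Hessian in $\beta$ is proportional to $\mathbb E[\rho''(e)XX^T]$. By (4), its eigenvalues are positive on average. Concentration of measure turns this into a much stronger fact: the number of eigenvalues below $\lambda/4$ is bounded *independently of $d$*. Near $\theta_\star$ the problem is therefore convex in all but a bounded number of directions. These can be searched exhaustively, as Vavasis (1992) does for quadratic programs with few negative eigenvalues.

### 1.2 From dependence to global exploration

It remains to get near $\theta_\star$. Write $X=(1,\xi)$ and $\beta=(\mu,b)$. Adding independent noise to a response cannot improve its best fit by a constant. So if $b$ is far from $b_\star$, the residual $Z-b^T\xi$ must depend noticeably on $(b_\star-b)^T\xi$.

This dependence is visible in a moment tensor of bounded order and bounded norm. A random contraction of that tensor points towards $b_\star$ with a probability that does not depend on $d$.

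Finding directions from moment tensors is an idea from agnostic learning. Diakonikolas et al. (2026) combine it with the Poincaré inequality for log-concave measures. The tensors we use are the derivatives of tilt averages that appear in the Song–Zhang criterion (see Bizeul et al., 2026, Section 3).

## 2 The estimator $\hat\theta_t$

The algorithm receives a number $R\ge2$ such that
$$\Theta_R=\{\theta:\ |\beta|\le R,\ R^{-1}\le s\le R\}$$
contains a global minimizer of $F$. Put $D=d+\log R$. The letters $c,C$ denote positive constants that depend only on $\nu$ and $\eta$ and may change from line to line. The constants $m,n_0,n_1,k_0,\zeta$ are of the same kind and are fixed in the proofs. Every step reads fresh observations.

### 2.1 Global exploration

For a slope $b$, a threshold $x$ and $j\ge1$, define the symmetric tensor
$$T_j(b,x)=\nabla_y^j\ \frac{\mathbb E\big[\mathbf 1\{Z-b^T\xi\le x\}\,e^{y^T\xi}\big]}{\mathbb E[e^{y^T\xi}]}\ \bigg|_{y=0}.$$
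Its entries are polynomials in moments of order at most $j$. We estimate them by substituting sample moments.

**Algorithm 1** ($\mathsf{Move}(b)$).

1. Draw $j$ uniformly from $\{1,\dots,m\}$. Read one observation and set $x=Z-b^T\xi$.
2. Compute an estimate $\hat T$ of $T_j(b,x)$ from $d^C$ observations.
3. Contract $j-1$ indices of $\hat T$ with an array of i.i.d. $\mathcal N(0,1)$ variables (a scalar if $j=1$). Call the resulting vector $v$.
4. Draw an integer $l$ uniformly from $[-C\log R,C\log R]$. Return $b+2^lv/|v|$, or $b$ if $v=0$.

The routine $\mathsf{Walk}(b)$ draws a number uniformly from $\{0,\dots,n_0\}$ and applies $\mathsf{Move}$ that many times in succession.

**Algorithm 2** ($\mathsf{Global}$).

1. Set $\beta=(\mu,b)=0$.
2. Repeat the following $\lceil2\log_2R\rceil$ times.
   - Generate $D^C$ independent candidates. For each, take $b'=\mathsf{Walk}(b)$, read one observation, set $\mu'=Z-b'^T\xi$, and project $\beta'=(\mu',b')$ onto the ball of radius $R$.
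   - For each candidate, compute the median of $|Z-\beta'^TX|$ over $D^C$ observations. Replace $\beta$ by the candidate with the smallest median.
3. Take $b_0=\mathsf{Walk}(b)$. Draw $\log s_0$ uniformly on $[-\log R,\log R]$, and then $\mu_0$ uniformly on $[\mu-Cs_0,\mu+Cs_0]$. Return $\theta_0=(\beta_0,s_0)$, where $\beta_0=(\mu_0,b_0)$.

### 2.2 Local exploration

Given $\theta_0$, put $\Phi(z)=F(\theta_0+s_0z)-F(\theta_0)$ for $z\in\mathbb R^{d+1}$ with $|z|\le1/2$.

**Algorithm 3** ($\mathsf{Local}(\theta_0,\varepsilon)$).

1. From $d^C$ observations, compute the sample version $\hat H$ of $H_0=\mathbb E[\rho''((Z-\beta_0^TX)/s_0)XX^T]$. Let $V$ be the span of its eigenvectors with eigenvalue at most $\lambda/8$. If $\dim V>k_0$, return $(0,1)$.
2. Write $z=(p,x)$ with $p\in V\times\mathbb R\cong\mathbb R^k$ and $x\in V^\perp$. For $p\in Q=[-4\zeta,4\zeta]^k$ and a small constant $r_0$, define $\varphi(p)=\min_{|x|\le r_0}\Phi(p,x)$. Values of $\varphi$ and near-minimizers $x$ are computed to accuracy $\varepsilon$ by projected SA.
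3. Split $Q$ into $\lceil\varepsilon^{-1/n_1}\rceil^k$ equal cubes. On each cube in turn, interpolate $\varphi$ on a regular grid of $n_1^k$ nodes and minimize the interpolating polynomial to accuracy $\varepsilon$. Keep the best point $p$ found.
4. Compute a near-minimizer $x$ for this $p$. Return $\theta_0+s_0(p,x)$ if this point lies in $\Theta_{4R}$, and $(0,1)$ otherwise.

### 2.3 Algorithm summary

**Algorithm 4** (definition of $\hat\theta_t$). Run the following epochs, for $j=1,2,\dots$

1. Compute $\mathsf{Local}(\mathsf{Global},2^{-j})$ independently $jD^C$ times.
2. For each output $\theta$, estimate $F(\theta)-F(0,1)$ to accuracy $2^{-j}$. Keep only the best output so far.

At most $Cd$ operations of this program are executed each time an observation arrives. An observation is discarded if the program is not waiting for one. The estimator $\hat\theta_t$ is the result of the last epoch completed by time $t$, or $(0,1)$ if there is none.

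An operation is an arithmetic operation, a comparison, an evaluation of $\exp$ or $\log$, or a uniform or Gaussian draw.

### 2.4 Convergence results

**Theorem 1.** *Let $\nu>1$ and $\eta>0$. There is a constant $C=C(\nu,\eta)$ such that, under Assumptions 1 and 2 of Section 2.6, Algorithm 4 uses at most $Cd$ operations per observation, stores at most $D^C$ numbers, and satisfies*
$$\mathbb E\big[\mathcal E(\hat\theta_t)\big]\le D^C\,t^{-1/2+\eta}\qquad\text{for all }t\ge1.$$
*Moreover, $\mathcal E(\hat\theta_t)=O(t^{-1/2+\eta})$ almost surely.*

The bound is uniform over the distributions allowed by the assumptions. In particular, the whole search for the global mode is paid for by the polynomial factor $D^C$. Proposition 1 below shows that the exponent $1/2$ cannot in general be increased.

### 2.5 Extensions

Log-concavity is used only through properties (P1)–(P3) of Section S.1. Theorem 1 holds for any design with these properties and the normalization of Assumption 1.

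The degrees of freedom can also be learnt. Let $\nu$ range over a compact interval in $(1,\infty)$. Suppose that Assumption 2 holds for each such $\nu$ and that $\mathbb E\log^2(1+|Z|)\le D^2$. The constants in the proof are uniform over the interval. On $\Theta_{4R}$, both $\log f_\theta$ and its derivative in $\nu$ have second moment at most $CD^2$. We can therefore run the algorithm on a grid of values of $\nu$ with mesh $c\varepsilon/D$ and compare the results by sample means. This gives a joint $\varepsilon$-maximizer in $(\beta,s,\nu)$ in time $\mathrm{poly}(D,1/\varepsilon)$.

### 2.6 Assumptions on the model

**Assumption 1.** $X=(1,\xi)$, where $\xi$ has a log-concave density on $\mathbb R^{d-1}$, $d\ge2$, and $\frac12I\preceq\mathbb E[XX^T]\preceq2I$.

The density is unknown to the algorithm. The matrix condition is a normalization, obtained by whitening the covariates with a preliminary sample.

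**Assumption 2.** The minimum of $F$ over $\Theta$ is attained at some $\theta_\star\in\Theta_R$.

The cost depends on $R$ only through $\log R$.

## 3 Discussion

### 3.1 The parameter $\nu$ and the cost of estimation

Theorem 1 relies on the scale equation and on $\nu>1$. Both are necessary.

**Theorem 2.** *Fix a rational $\nu\in(0,1]$. Suppose that a randomized algorithm runs in time $\mathrm{poly}(D,1/\varepsilon)$ and returns $\theta$ with $\mathcal E(\theta)\le\varepsilon$, with probability at least $2/3$, whenever $\xi\sim\mathcal N(0,I)$ and Assumption 2 holds. Then the clique number of a graph can be computed in randomized polynomial time.*

*The same holds for every $\nu>0$ if $s$ is fixed at $1$ and only $\beta$ is optimized.*

Thus no finite precision algorithm of this kind exists unless $\mathrm{NP}=\mathrm{RP}$, even if it may store all the data. The reduction uses the cubic form of Nesterov (2003). Bakshi et al. (2024) make a related use of tensor norms in agnostic tomography.

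### 3.2 The parameter $\nu$ and the number of modes

Here the design is arbitrary, and Assumptions 1 and 2 are not imposed. Define
$$\Lambda_\nu=\sup\left\{\frac{\mathbb E[u(X)(v^TX)^2]}{\mathbb E[(v^TX)^2]}:\ v\ne0,\ \ u:\mathbb R^d\to[0,1],\ \ \mathbb E[u(X)]\le\frac1{\nu+1}\right\}.$$
This is the largest share of the sum of squares of a linear predictor that a fraction $1/(\nu+1)$ of the design can carry.

**Theorem 3.** *Fix the distribution of $X$.*

*(i) If $\Lambda_\nu<1/2$, then for every conditional distribution of $Z$ the function $F$ has at most one stationary point. It has one if and only if*
$$\mathbb P(Z=\beta^TX)<q\quad\text{for all }\beta.\tag{5}$$
*In that case this point is the global minimizer. The recursion (2) then converges to it almost surely from any starting point, provided that $\gamma_t\in(0,1]$, $\sum\gamma_t=\infty$ and $\sum\gamma_t^2<\infty$.*

*(ii) If $\Lambda_\nu>1/2$, there is a positive conditional density of $Z$ for which $F$ has two global minimizers with different scales.*

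Part (i) applies to empirical distributions, and hence to the likelihood of a finite sample.

Its proof rests on one algebraic identity. The identity expresses the convexity of the negative Cauchy log-likelihood on the hyperbolic plane (see Auderset et al., 2005) in coordinates suited to regression. Quantities resembling $\Lambda_\nu$ appear in work on breakdown points (Mizera and Müller, 1999) and on recovery from corrupted responses (Bhatia et al., 2015).

## 4 Examples

### 4.1 Simple designs

If $X=1$, then $\Lambda_\nu=1/(\nu+1)$, and Theorem 3 returns the classical threshold $\nu=1$.

In a one-way layout whose smallest group has proportion $\pi$, we have $\Lambda_\nu=\min(1,\alpha/\pi)$. The threshold is $\nu=2/\pi-1$.

If $\mathbb E(v^TX)^4\le\kappa\,(\mathbb E(v^TX)^2)^2$ for all $v$, the Cauchy–Schwarz inequality gives $\Lambda_\nu\le\sqrt{\kappa\alpha}$. So $\nu>4\kappa-1$ suffices for uni-modality, in any dimension.

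### 4.2 Gaussian covariates

Let $m_3$ be the median of the $\chi_3^2$ distribution, and put
$$\nu_c=\frac1{\mathbb P(\chi_1^2>m_3)}-1\approx7.06.$$

**Corollary 1.** *Let $X=(1,\xi)$ with $\xi\sim\mathcal N(0,I_{d-1})$ and $d\ge2$. Then $\Lambda_\nu<1/2$ for $\nu>\nu_c$, and $\Lambda_\nu>1/2$ for $\nu<\nu_c$.*

*If $\nu>\nu_c$ and $n\ge Cd$, a sample of $n$ such covariate vectors has the following property with probability at least $1-2e^{-cn}$: for every response vector in $\mathbb R^n$, the likelihood has at most one stationary point.*

For Gaussian covariates the three theorems give the following picture.

| Degrees of freedom | Modes | Global maximization |
|---|---|---|
| $\nu>\nu_c$ | at most one | SA converges globally |
| $1<\nu<\nu_c$ | possibly several | polynomial time |
| $\nu\le1$ | possibly several | NP-hard |

**Proposition 1.** *Let $1<\nu<\nu_c$, and let $X$ be as in Corollary 1 with $d=2$. There are $R$ and $c>0$ such that every estimator based on $t$ observations has $\mathbb E[\mathcal E]\ge ct^{-1/2}$ for some distribution satisfying Assumption 2.*

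## 5 Conclusion

In Student-t regression, multi-modality and intractability have different thresholds. Between the two, the likelihood can have several modes, yet the highest can be found online at polynomial cost. This is possible because the scale is estimated jointly with the coefficients.

Theorem 1 is a complexity result, and we do not propose Algorithm 4 for practical use. Its exponent $C$ comes from a compactness argument and is not explicit. It remains open whether the exponent of $d$ can be made independent of $\nu$, and what the computational threshold is for covariates that are not well concentrated.

---

# Supplementary Material

## S.1 Preliminaries

In Sections S.1–S.3, $\nu>1$ and Assumptions 1 and 2 hold. We use three properties of the design, all with universal constants.

**(P1)** $\mathbb Ee^{c|v^TX|}\le2$ for every unit vector $v$.

**(P2)** For every unit vector $u$, the variable $u^T\xi$ has a density bounded by $\sqrt2$.

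**(P3)** $\operatorname{Var}g(\xi)\le C_P\,\mathbb E|\nabla g(\xi)|^2$ for every polynomial $g$.

Assumption 1 gives $\frac12I\preceq\operatorname{Cov}(\xi)\preceq2I$, so (P1) and (P2) are standard (Lovász and Vempala, 2007, Section 5). Property (P3) is the Kannan–Lovász–Simonovits inequality. It states that the Poincaré constant of a log-concave measure is at most a universal constant times the operator norm of its covariance (Bizeul et al., 2026, Theorem 1.1; Balasubramanian and Kasiviswanathan, 2026).

For a unit vector $v=(v_0,v_1)$ we have $\mathbb P(|v^TX|\le x)\le C\sqrt x$. To see this, assume $x\le1/16$. If $|v_1|\ge\sqrt x$, use (P2). Otherwise the event forces $|v_1^T\xi|\ge1/2$, and Chebyshev's inequality applies.

Combine this bound with (P1), (4) and $q>1/2$. There is a constant $K\ge1$, depending only on $\nu$, such that for every $\beta$,
$$\mathbb P\Big(K^{-1}|\beta-\beta_\star|-Ks_\star\le|Z-\beta^TX|\le K\big(|\beta-\beta_\star|+s_\star\big)\Big)\ge\tfrac12+c.\tag{6}$$

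On $\Theta_{4R}$ we have $|\ell_\theta-\ell_{(0,1)}|\le C\log R+\log(1+|X|)$. Hence $\mathcal E\le CD$ on this set. By Bernstein's inequality, a difference of two values of $F$ on $\Theta_{4R}$ can be estimated to accuracy $\varepsilon\le1$, with failure probability $\delta$, from $CD^2\varepsilon^{-2}\log(2/\delta)$ observations.

## S.2 Global exploration

Fix $\zeta\in(0,1/16]$. Constants in this section, other than $K$, may depend on it. For a slope $b\ne b_\star$ put
$$\Delta=|b_\star-b|,\qquad u=(b_\star-b)/\Delta,\qquad U=u^T\xi,\qquad r=Z-b^T\xi.$$

**Lemma 1.** *There are $m$ and $\delta>0$, depending only on $\nu$ and $\zeta$, such that $\Delta\ge\zeta s_\star$ implies*
$$|\operatorname{Cov}(\mathbf 1\{r\le x\},U^k)|\ge\delta\quad\text{for some }x\in\mathbb R\text{ and }k\le m.$$

*Proof.* Suppose not. Then there is a sequence of instances, of arbitrary dimensions, with $\Delta\ge\zeta s_\star$ and
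$$\sup_x|\operatorname{Cov}(\mathbf 1\{r_n\le x\},U_n^k)|\to0\quad\text{for every }k.$$
Shift and rescale each response so that $\mu_\star=0$ and $s_\star=1$. Then $e_n=r_n-\Delta_nU_n$. Pass to a subsequence along which $\Delta_n\to\Delta\in[\zeta,\infty]$ and $(r_n/\Delta_n,U_n)$ converges in law to $(\tilde r,U)$ in $[-\infty,\infty]\times\mathbb R$.

The limit $U$ has an exponential moment and a bounded density. By uniform integrability, for all but countably many $x$ and for all $k$,
$$\mathbb E[\mathbf 1\{\tilde r\le x\}U^k]=\mathbb P(\tilde r\le x)\,\mathbb E[U^k].$$
A finite measure with an exponential moment is determined by its moments. Hence $\tilde r$ and $U$ are independent.

If $\Delta=\infty$, the second bound in (4) gives $\mathbb P(\tilde r=U)>0$. This is impossible, because $U$ has no atoms.

Now let $\Delta<\infty$. Put $\psi(a,y)=\rho(a-y)-\rho(a)$, and set $\psi=0$ for $a=\pm\infty$. This function and its first two $y$-derivatives are continuous on $[-\infty,\infty]\times\mathbb R$. The derivatives are bounded, and $|\psi(a,y)|\le|y|$.

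Compare $\theta_\star$ with the parameter having intercept $y$, slope $b$ and scale $1$. Optimality gives
$$\mathbb E\psi(r_n,\Delta_nU_n)\le\mathbb E\psi(r_n,y).$$
Let $\phi(y)=\mathbb E\psi(\Delta\tilde r,y)$. Passing to the limit and using independence, we get $\mathbb E\phi(\Delta U)\le\phi(y)$ for all $y$. So every point of the support of $\Delta U$ minimizes $\phi$, and $\phi'$ vanishes on that support. The support has no isolated points, so $\phi''$ vanishes there too. Therefore
$$0=\mathbb E\phi''(\Delta U)=\lim_n\mathbb E\rho''(e_n)\ge\lambda,$$
a contradiction. ∎

**Lemma 2.** *If $\zeta s_\star\le\Delta\le2R$, then with probability at least $c/\log R$ the output of $\mathsf{Move}(b)$ is within $(1-c)\Delta$ of $b_\star$.*

*Proof.* *The threshold.* Take $x_0$ and $k$ from Lemma 1, and put $H(x)=\operatorname{Cov}(\mathbf 1\{r\le x\},U^k)$. By Cauchy–Schwarz,
$$|H(x_0)-H(x)|\le C\,\mathbb P(x<r\le x_0)^{1/2}\qquad(-\infty\le x\le x_0).$$
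Let $\gamma=(\delta/2C)^2$. Taking $x=-\infty$ shows that $\mathbb P(r\le x_0)\ge4\gamma$. Hence the set of $x\le x_0$ with $\mathbb P(x<r\le x_0)\le\gamma$ has mass at least $\gamma$ under the law of $r$. So the threshold drawn in Step 1 satisfies $|H(x)|\ge\delta/2$ with probability at least $\gamma$.

*The tensor detects $u$.* Multiply the ratio defining $T_j=T_j(b,x)$ by $\mathbb Ee^{y^T\xi}$ and differentiate $k$ times along $u$. This gives
$$H(x)=\sum_{j=1}^k\binom kj\langle T_j,u^{\otimes j}\rangle\,\mathbb E[U^{k-j}].$$
Hence $|\langle T_j,u^{\otimes j}\rangle|\ge c$ for some $j\le m$. This $j$ is drawn with probability $1/m$.

*The tensor has bounded norm.* Let $A_j(\xi)=\nabla_y^j\big(e^{y^T\xi}/\mathbb Ee^{y^T\xi}\big)|_{y=0}$, so that $T_j=\mathbb E[\mathbf 1\{r\le x\}A_j(\xi)]$. We have $\mathbb EA_j=0$ for $j\ge1$, and the derivatives of $A_j$ of order $l$ are linear in $A_{j-l}$.

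Let $S$ be a symmetric tensor with $|S|=1$, and put $g=\langle S,A_j\rangle$. Then $g$ and its derivatives of order less than $j$ have mean zero, while $\nabla^jg=j!\,S$. Applying (P3) $j$ times gives $\mathbb Eg^2\le C_P^j(j!)^2$. Thus $|T_j|\le j!\,C_P^{j/2}$.

*The step.* By (P1) and Chebyshev's inequality, $d^C$ observations make $|\hat T-T_j|$ smaller than any given constant with probability at least $1/2$. Given such a $\hat T$, the variable $v^Tu$ is centred Gaussian with standard deviation at least $|\langle\hat T,u^{\otimes j}\rangle|\ge c$. Also $\mathbb E|v|^2=|\hat T|^2\le C$. So, with probability at least $c$, we have $v^Tu\ge\gamma'|v|>0$ for a constant $\gamma'\in(0,1)$.

Since $\zeta/R\le\Delta\le2R$, the step length $h=2^l$ lies in $[\gamma'\Delta/2,\gamma'\Delta]$ with probability at least $c/\log R$. The new squared distance to $b_\star$ is then at most
$$\Delta^2-2\gamma'\Delta h+h^2\le(1-3\gamma'^2/4)\Delta^2.\qquad∎$$

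**Lemma 3.** *Algorithm 2 uses at most $D^C$ observations and operations. With probability at least $D^{-C}$, its output satisfies $|\theta_0-\theta_\star|\le4\zeta s_0$.*

*Proof.* The cost bound is clear. Put $\kappa=\zeta/(11K^3)$, and choose $n_0$ with $(1-c)^{n_0}\le\kappa$, where $c$ is as in Lemma 2.

If $|b|\le R$, then with probability at least $D^{-C}$ the output $b'$ of $\mathsf{Walk}(b)$ satisfies
$$|b'-b_\star|\le\max\big(\kappa|b-b_\star|,\ \zeta s_\star\big).\tag{7}$$
Indeed, it suffices that every move succeeds until (7) first holds, and that the independently drawn number of moves equals that time.

Apply (6) to the vector $(\mu_\star,b')$. With conditional probability at least $1/2$, the new intercept satisfies $|\mu'-\mu_\star|\le K(|b'-b_\star|+s_\star)$. Projection does not increase the distance to $\beta_\star$. So each candidate satisfies
$$|\beta'-\beta_\star|\le3K\big(\kappa|\beta-\beta_\star|+s_\star\big)$$
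with probability at least $D^{-C}$.

Take enough candidates, and then enough observations per median. By independence and Hoeffding's inequality, the following holds with probability at least $1/2$: every round contains such a candidate, and every sample median lies in its interval from (6). On this event the retained candidate satisfies
$$|\beta_{\rm new}-\beta_\star|\le3K^3\kappa|\beta-\beta_\star|+5K^3s_\star\le\tfrac12|\beta-\beta_\star|+5K^3s_\star.$$
The initial distance is at most $R\le R^2s_\star$, so Step 2 ends with $|\beta-\beta_\star|\le11K^3s_\star$.

By (7), the final walk gives $|b_0-b_\star|\le\zeta s_\star$ with probability at least $D^{-C}$. The two uniform draws give $|s_0-s_\star|\le\zeta s_\star$ and $|\mu_0-\mu_\star|\le\zeta s_\star$ with probability at least $c/\log R$. These three bounds imply the claim. ∎

## S.3 Local exploration and proof of Theorem 1

**Lemma 4.** *The matrix $H_\star=\mathbb E[\rho''(e)XX^T]$ has at most $k_0=128C_P/\lambda^2$ eigenvalues less than or equal to $\lambda/4$.*

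*Proof.* Let $\Pi$ be the orthogonal projector onto the corresponding eigenvectors, and let $k$ be its rank. Then $k/2\le\mathbb E|\Pi X|^2\le2k$, and (P3) gives $\operatorname{Var}|\Pi X|^2\le8C_Pk$. Since $|\rho''|\le1$, (4) yields
$$\frac{\lambda k}4\ge\operatorname{tr}(\Pi H_\star)=\mathbb E\rho''(e)\,\mathbb E|\Pi X|^2+\operatorname{Cov}\big(\rho''(e),|\Pi X|^2\big)\ge\frac{\lambda k}2-\sqrt{8C_Pk}.$$
Solving for $k$ gives the bound. ∎

**Lemma 5.** *The constants $r_0,\zeta,n_1$ can be chosen so that the following holds for $\varepsilon\le1/2$. Algorithm 3 uses at most $D^C\varepsilon^{-2-\eta/2}$ observations and operations, and stores at most $D^C$ numbers. If $|\theta_0-\theta_\star|\le4\zeta s_0$, its output satisfies $\mathcal E\le C\varepsilon$ with probability at least $1/4$.*

*Proof.* *Smoothness.* For $y\in[\frac12,\frac32]$, every partial derivative of positive order of $(a,y)\mapsto\log|a+\mathrm iy|$ is bounded uniformly in $a$. By (P1) and Hölder's inequality, for $j\ge1$ the $j$th derivative of $\Phi$ has operator norm at most a constant $C_j$ on $\{|z|\le1/2\}$. The $C_j$ do not depend on $d$ or $\zeta$. The point $z_\star=(\theta_\star-\theta_0)/s_0$ minimizes $\Phi$, and $|z_\star|\le4\zeta$.

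*Convexity on $V^\perp$.* In operator norm, $\|H_0-H_\star\|\le C\zeta\le\lambda/32$ for small $\zeta$. With probability at least $1/2$ we also have $\|\hat H-H_0\|\le\lambda/32$. Then $H_\star\preceq\lambda/4$ on $V$, so $\dim V\le k_0$ by Lemma 4.

On $V^\perp$ we have $H_0\succeq3\lambda/32$. The bound on third derivatives gives an $r_0\le1/4$, independent of $\zeta$, such that $\nabla_x^2\Phi\succeq\lambda/16$ on $\{|z|\le2r_0\}$. We require $4\zeta\sqrt{k_0+1}\le r_0$, so that this applies for all $p\in Q$ and $|x|\le r_0$.

*The reduced function.* Write $z_\star=(p_\star,x_\star)$, and let $x(p)$ be the minimizer defining $\varphi(p)$. Since $\nabla\Phi(z_\star)=0$, strong convexity gives
$$|x(p)-x_\star|\le\frac{16}\lambda|\nabla_x\Phi(p,x_\star)|\le\frac{16C_2}\lambda|p-p_\star|.$$
We now fix $\zeta$ so small that $|x(p)|<r_0$ on $Q$. Then $\nabla_x\Phi(p,x(p))=0$.

Differentiate this equation repeatedly. Each derivative of $x(p)$ equals $(\nabla_x^2\Phi)^{-1}$ applied to a fixed finite sum of derivatives of $\Phi$, evaluated on lower order derivatives of $(p,x(p))$. By induction, the derivatives of $x(\cdot)$ and of $\varphi$ of any fixed order are bounded independently of $d$. Also $\min_Q\varphi=\Phi(z_\star)$.

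*Evaluating $\varphi$.* For fixed $p$, the function $\Phi(p,\cdot)$ is convex on the ball of radius $r_0$. Each observation gives an unbiased gradient with second moment at most $Cd$. After $N$ steps, averaged projected SA has expected error at most $C\sqrt{d/N}$ (Nemirovski et al., 2009, Section 2.2).

Make $C\log(2/\delta)$ runs of $Cd/\varepsilon^2$ steps each, estimate the value of each result as in Section S.1, and keep the best. With probability at least $1-\delta$, this gives an $\varepsilon$-minimizer and the value $\varphi(p)$ to accuracy $\varepsilon$.

Choose $n_1\ge\max\{2,4(k_0+1)/\eta\}$. Then at most $C\varepsilon^{-\eta/4}$ evaluations are needed. Take $\delta=c\varepsilon^{\eta/4}$, so that all of them succeed with probability at least $1/2$.

*Interpolation.* On a cube, tensor product interpolation is bounded in the supremum norm by a constant, and it reproduces polynomials of degree less than $n_1$. The cubes have side at most $\varepsilon^{1/n_1}$. By Taylor's theorem, each interpolant is within $C\varepsilon$ of $\varphi$ on its cube.

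The interpolants have bounded degree and a bounded number of variables. By the Tarski–Seidenberg theorem, a bounded number of operations decides whether such a polynomial falls below a given level on a given box. Bisecting first the level and then the box finds an $\varepsilon$-minimizer in $C\log(1/\varepsilon)$ operations.

The best point over all cubes therefore satisfies $\varphi(p)\le\Phi(z_\star)+C\varepsilon$, and the point formed in Step 4 lies in $\Theta_{4R}$. Cubes are processed one at a time, so the storage does not depend on $\varepsilon$. All iteration counts are fixed in advance, so the cost bounds hold for every $\theta_0$. ∎

**Proof of Theorem 1.** Take $\zeta$ from Lemma 5 and use it in Lemma 3. In epoch $j$, put $\varepsilon=2^{-j}$. Each repetition gives $\mathcal E\le C\varepsilon$ with probability at least $D^{-C}$. With $jD^C$ repetitions and the estimates of Section S.1, the result of the epoch satisfies $\mathcal E\le C\varepsilon$ with probability at least $1-\varepsilon$. Since $\mathcal E\le CD$ on $\Theta_{4R}$, its expected error is at most $CD\varepsilon$.

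The first $j$ epochs take at most $D^C2^{j(2+\eta)}$ observations and operations. We pad each epoch so that it ends at a deterministic time. Whether an observation is read is decided before it is seen, so the observations that are read are i.i.d.

At time $t$, the index $j$ of the last completed epoch ($j=0$ if there is none) satisfies
$$2^{-j}\le D^Ct^{-1/(2+\eta)}\le D^Ct^{-1/2+\eta}.$$
This proves the bound in expectation. The failure probabilities $2^{-j}$ are summable, so the Borel–Cantelli lemma gives the almost sure bound. ∎

## S.4 Proof of Theorem 2

Let $\Gamma$ be a standard Cauchy variable, independent of everything else. The Poisson formula for the half-plane gives
$$\mathbb E\log|a-\tau\Gamma+\mathrm is|=\log|a+\mathrm i(s+\tau)|\qquad(s>0,\ \tau\ge0).\tag{8}$$

*The cubic form.* Take a graph with edge set $E$ and clique number $\omega\ge2$. Introduce one variable for each vertex and each edge, $n=d-1$ in all, and put
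$$T(x)=\sum_{\{j,k\}\in E}x_{jk}x_jx_k,\qquad\tau_\star=\max_{|u|=1}T(u).$$
The Motzkin–Straus theorem states that the maximum of $\sum_Ep_jp_k$ over the simplex is $\frac12(1-1/\omega)$. Applying Cauchy–Schwarz to the edge variables gives
$$\tau_\star^2=\max_{0\le a\le1}a(1-a)^2\cdot\tfrac12(1-1/\omega)=\tfrac2{27}(1-1/\omega).$$
So $\tau_\star\ge1/6$, and for large $n$ it suffices to find $\tau_\star$ to accuracy $Cn^{-3}$.

*The responses.* Put $\kappa=n^{-3}$ and $\delta=\kappa^5$. Let $h$ be $\kappa T(\xi)$ clipped to $[-1,1]$. Then
$$\mathbb E|h-\kappa T(\xi)|\le\mathbb E(\kappa T(\xi))^{10}\le C(\kappa n)^{10}=Cn^{-20}.\tag{9}$$
Given $\xi$, let $Z=\pm1+\delta\Gamma$ with probabilities $q(1\pm h)$, and let $Z=\Gamma/\delta$ with probability $1-2q$. This is a distribution because $\nu\le1$. Polynomially many bits of polynomially many observations can be simulated in polynomial time, with negligible error in total variation.

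*Assumption 2 holds.* By (8),
$$F=\mathbb E\log|\beta^TX-a+\mathrm i(s+\tau)|-q\log s,$$
with random $|a|\le1$ and $\tau\in[\delta,1/\delta]$. Thus $F(0,1)\le\log(3/\delta)$ and $F\ge\log(s+\delta)-q\log s$. Since $\mathbb P(|\beta^TX|\ge|\beta|/2)\ge c$, we also have
$$F\ge\log\delta-q\log s+c\log(|\beta|/4)\qquad(|\beta|\ge4).$$
So the set $\{F\le F(0,1)\}$ lies in $\Theta_R$ with $R=n^C$.

*The objective.* Put $z=\beta^TX+\mathrm i(s+\delta)$ and $\chi(z)=\log|z-1|-\log|z+1|$. After subtracting a constant, $F=A+q\,\mathbb E[h\chi(z)]$, where
$$A=q\,\mathbb E\log\frac{|z^2-1|}{2s}+(1-2q)\,\mathbb E\log|\delta\beta^TX+\mathrm i(1+\delta s)|.$$
The identity $|z^2-1|^2=(|z|^2-1)^2+4(\operatorname{Im}z)^2$ shows that $A\ge0$.

Write $b=\varrho u$ with $|u|=1$, and let $G\sim\mathcal N(0,1)$. Since $T$ is multilinear, Gaussian integration by parts gives $\mathbb E[T(\xi)g(b^T\xi)]=T(b)\,\mathbb Eg'''(\varrho G)$. Using (9) and $|\chi(z)|\le\log(1+2/\delta)$, we obtain for large $n$, uniformly on $\Theta$,
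$$|F-A-B\,T(u)|\le\kappa^5,\qquad B=q\kappa\varrho^3\,\mathbb E\chi'''\big(\mu+\varrho G+\mathrm i(s+\delta)\big).\tag{10}$$
Here derivatives are taken in the real direction. Both $A$ and $B$ depend only on $(\mu,\varrho,s)$. Also $B=q\kappa\,\mathbb E[(G^3-3G)\chi]$ is bounded.

*A near-minimizer reveals $\tau_\star$.* For $\tau\ge0$ let
$$W(\tau)=\inf_{\mu,\varrho,s}\big(A-\tau|B|\big).$$
This function is finite and concave, and $W(0)\ge0$.

Take $\mu=0$, $s=1-\delta$ and $\varrho\le1$. Then $|z^2-1|^2=4+\varrho^4G^4$, so $A\le\varrho^4+3\delta$. The function $a\mapsto\chi'''(a+\mathrm i)$ is bounded and continuous, and it equals $1$ at $a=0$. So $B\ge q\kappa\varrho^3/2$ for small $\varrho$. Choosing $\varrho=q\kappa/24$ gives, for large $n$,
$$W(\tau_\star)\le-\varrho^4+3\delta\le-c\kappa^4.$$

Run the assumed algorithm with $\varepsilon=\kappa^5$. Let $u$ be the direction of its slope, chosen arbitrarily if the slope is zero, and put $\tau=|T(u)|\le\tau_\star$. Since $T$ is odd, (10) gives $\inf F\le W(\tau_\star)+\kappa^5$. If the algorithm succeeds, (10) then gives
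$$W(\tau)\le W(\tau_\star)+3\kappa^5.$$
Concavity gives $W(\tau)\ge(\tau/\tau_\star)W(\tau_\star)$. Therefore $(1-\tau/\tau_\star)\,c\kappa^4\le3\kappa^5$, that is, $0\le\tau_\star-\tau\le Cn^{-3}$. This determines $\omega$.

*Fixed scale.* If $s=1$ is fixed, then $F=\mathbb E\log|Z-\beta^TX+\mathrm i|$ for every $\nu$. Take $Z=\pm1$ with probabilities $(1\pm h)/2$. The argument above applies with $q=1/2$, $\delta=0$ and $s=1$, using $|\chi|\le\log3$. The minimizers are bounded because $F\ge c\log(|\beta|/4)$ for $|\beta|\ge4$. ∎

## S.5 Proof of Theorem 3

**Lemma 6.** *Suppose that $\mathbb P(|y^TY|\le\delta)\le q'<q$ for some $\delta\in(0,1)$ and all unit vectors $y\in\mathbb R^{d+1}$. Then each set $\{F\le M\}$ lies in a compact subset of $\Theta$ that depends only on $d,M,\delta,q,q'$. Such $\delta$ and $q'$ exist whenever $\mathbb P(y^TY=0)<q$ for all $y\ne0$.*

*Proof.* Put $N=(1+|\beta|^2)^{1/2}$, $y=(1,-\beta)/N$ and $\sigma=s/N$. Then
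$$F=\alpha\log N+\big(\mathbb E\log|y^TY+\mathrm i\sigma|-q\log\sigma\big).$$
The bracket is always at least $\alpha\log\sigma$. For $\sigma\le\delta$ it is also at least $(q-q')\log(1/\sigma)+\log\delta$. This proves the first claim.

The functions $y\mapsto\mathbb P(|y^TY|\le\delta)$ are upper semicontinuous and decrease to $\mathbb P(y^TY=0)$ as $\delta\downarrow0$. The second claim follows by compactness of the sphere. ∎

**Proof of part (i).** *The identity.* Let $w,w'\in[0,1]$ and real numbers $r,r',s,s'$ satisfy $wr^2=(1-w)s^2$ and $w'r'^2=(1-w')s'^2$. Expanding both sides shows that
$$2(r-r')(wr-w'r')+(s^2-s'^2)(w-w')=(r-r')^2(w+w'-1)+S,\tag{11}$$
where
$$S=(1-w')(s^2+r^2)+(1-w)(s'^2+r'^2)-2rr'.$$
We have $(1-w)(s^2+r^2)=r^2$, and likewise with primes. The product of the first two terms of $S$ is therefore $r^2r'^2$, so $S\ge0$.

*Uniqueness.* Apply (11) to the residuals and weights of two stationary points, and put $a=r-r'=(\beta'-\beta)^TX$. By (3), the left side has mean zero. Both $1-w$ and $1-w'$ take values in $[0,1]$ and have mean $\alpha$. Conditioning them on $X$ and using the definition of $\Lambda_\nu$, we get
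$$0\ge\mathbb E\big[a^2\big(1-(1-w)-(1-w')\big)\big]\ge(1-2\Lambda_\nu)\,\mathbb E[a^2].$$
Hence $\beta=\beta'$. Since $\mathbb Ew=q<1$, the residual is not almost surely zero. So $\mathbb Ew$ is strictly increasing in $s$, and $s=s'$.

*Necessity of (5).* Suppose that $(\beta,s)$ is stationary and that $p:=\mathbb P(Z=\beta'^TX)\ge q$. Take $s'=0$ and $w'=(q/p)\mathbf 1\{r'=0\}$. These satisfy (3) and the hypotheses of (11), so again $\beta=\beta'$. But then $w=1$ on an event of probability at least $q$, and $w>0$ everywhere. Thus $\mathbb Ew>q$, a contradiction.

*Sufficiency of (5).* For $v\ne0$ we have $\mathbb P(v^TX=0)<q$, since otherwise $u=\mathbf 1\{v^TX\ne0\}$ would give $\Lambda_\nu=1$. Under (5), Lemma 6 therefore applies. So $F$ has a global minimizer $\theta_\star$, which is its only stationary point.

*Convergence of SA.* The map $(x,y)\mapsto F(\beta+sx,se^y)$ has gradient
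$$g(\theta)=\big(-\mathbb E[wrX]/s,\ \mathbb Ew-q\big)$$
at the origin. Its second derivatives are bounded on $\{|y|\le1\}$, uniformly in $\theta$. In these coordinates the increment in (2) has conditional mean $-\gamma_tg(\theta_{t-1})$ and second moment at most $\gamma_t^2(1+\mathbb E|X|^2)$. Hence, for a finite constant $L$,
$$\mathbb E[F(\theta_t)\mid Y_1,\dots,Y_{t-1}]\le F(\theta_{t-1})-\gamma_t|g(\theta_{t-1})|^2+L\gamma_t^2.$$
By the almost supermartingale theorem of Robbins and Siegmund (1971), almost surely $F(\theta_t)$ converges and $\sum\gamma_t|g(\theta_{t-1})|^2<\infty$. By Lemma 6 the iterates stay in a compact set. A subsequence therefore converges to a zero of $g$, which must be $\theta_\star$. So $F(\theta_t)\to F(\theta_\star)$, and hence $\theta_t\to\theta_\star$. ∎

**Proof of part (ii).** Choose $a=v^TX$ and $u=u(X)$ with $\mathbb Eu=\alpha$ and $\mathbb E[(1-2u)a^2]<0$. Mixing $u$ slightly with the constant $\alpha$, we may assume $\sup u<1$. Choose $h=h(X)$, with $|h|$ bounded away from $0$ and $\infty$, so close to $a$ in $L^2$ that
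$$B:=\mathbb E[(1-2u)a^2+u(h-a)^2]<0.$$

Put $u_\delta=(1-\delta)u$. Given $X$, let $Z=1/h+\omega\Gamma$ with probability $u_\delta$, and let $Z=\tau\Gamma$ otherwise. By (8), the objective is
$$F_{\tau,\delta}=\mathbb E\big[(1-u_\delta)\log|\beta^TX+\mathrm i(s+\tau)|\big]+\mathbb E\big[u_\delta\log|\beta^TX-1/h+\mathrm i(s+\omega)|\big]-q\log s.$$
We choose $\omega$, $\delta$ and $\tau$ in that order. Define
$$I(\beta)=\mathbb E[(1-u)\log|\beta^TX+\mathrm i|],\qquad J(\beta)=\mathbb E[u\log|\beta^TX-1/h+\mathrm i\omega|].$$

*A good point of positive scale.* Let $\theta_1=(s_1^2v,s_1)$. For $\omega=0$, the inequality $\log(1+x)\le x$ gives
$$
\begin{aligned}
2\big(F_{0,0}(\theta_1)-J(0)\big)&=\mathbb E\big[(1-u)\log(1+s_1^2a^2)+u\log\big((1-s_1^2ah)^2+s_1^2h^2\big)\big]\\
&\le Bs_1^2+s_1^4\,\mathbb E[a^2h^2].
\end{aligned}
$$
Fix $s_1$ so that this is negative. By continuity, fix $\omega>0$ such that $F_{0,0}(\theta_1)=J(0)-3\gamma$ for some $\gamma>0$.

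*A barrier at small scale.* The function $I$ is non-negative and tends to infinity as $|\beta|\to\infty$. The function $J$ is continuous and bounded below. So there is $s_0\in(0,s_1)$ with
$$I(\beta/\sigma)+J(\beta)\ge J(0)-\gamma\qquad\text{for all }\beta\text{ and }0<\sigma\le2s_0.$$
Decrease $s_0$ so that also $F_{\tau,0}(\theta_1)\le J(0)-2\gamma$ for $\tau\le s_0$. Since $\mathbb E[1-u_\delta]=q+\alpha\delta$, for $s,\tau\le s_0$ we have
$$F_{\tau,\delta}(\beta,s)\ge(1-\delta)(J(0)-\gamma)+\alpha\delta\log(s+\tau).$$
We can therefore fix $\delta>0$ so small that
$$F_{\tau,\delta}(\beta,s)>F_{\tau,\delta}(\theta_1)\quad\text{for all }\beta,\text{ whenever }\max(s,\tau)=s_0.\tag{12}$$

*Balancing the two sides.* For $0<\tau\le s_0$, let $m_-(\tau)$ and $m_+(\tau)$ be the infima of $F_{\tau,\delta}$ over $\{s\le s_0\}$ and $\{s\ge s_0\}$. Both are attained. Indeed, $F_{\tau,\delta}\ge\log(s+\min(\tau,\omega))-q\log s$, which confines $s$ to a compact interval, and on that interval $F_{\tau,\delta}\to\infty$ as $|\beta|\to\infty$. Both are continuous in $\tau$, since $|\partial_\tau F_{\tau,\delta}|\le1/\tau$.

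By (12), $m_-(s_0)>m_+(s_0)$. As $\tau\downarrow0$, we have $m_+(\tau)\ge\alpha\log s_0$, while
$$m_-(\tau)\le F_{\tau,\delta}(0,\tau)=\alpha\delta\log\tau+O(1)\to-\infty.$$
Hence $m_-(\tau)=m_+(\tau)$ for some $\tau>0$. By (12), neither minimum is attained at $s=s_0$. This gives two global minimizers with different scales. ∎

## S.6 Proofs for Section 4.2

**Proof of Corollary 1.** For an integrable function $A\ge0$ of $X$,
$$\sup\{\mathbb E[uA]:\ 0\le u\le1,\ \mathbb Eu\le\alpha\}=\min_{x\ge0}\{\alpha x+\mathbb E(A-x)_+\}.\tag{13}$$
For a unit vector $v$, the variable $A=(v^TX)^2$ is either equal to $1$ or distributed as $(a+G)^2/(1+a^2)$ for some real $a$. We claim that $\mathbb Eg(A)\le\mathbb Eg(G^2)$ for every convex $g$.

For $A=1$ this is Jensen's inequality. For $a\ne0$, the ratio of the density of $A$ to that of $G^2$ is proportional to
$$e^{-a^2y/2}\cosh\big(a\sqrt{(1+a^2)y}\big).$$
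This is log-concave in $y$ and tends to zero as $y\to\infty$, so the ratio is at least $1$ exactly on a bounded interval. Subtract from $g$ its chord over that interval. This does not change $\mathbb Eg(A)-\mathbb Eg(G^2)$, because $\mathbb EA=\mathbb EG^2$. The new function and the difference of the densities have opposite signs everywhere, which proves the claim.

By (13), it follows that
$$\Lambda_\nu=\mathbb E[G^2\mathbf 1\{G^2>x_\alpha\}]=\mathbb P(\chi_3^2>x_\alpha),\qquad\text{where }\mathbb P(G^2>x_\alpha)=\alpha.$$
This is strictly decreasing in $\nu$ and equals $1/2$ at $\nu_c$.

For a sample, define the seminorm
$$N(v)=\sup\Big\{\Big(\frac1n\sum_ju_j(v^TX_j)^2\Big)^{1/2}:\ u\in[0,1]^n,\ \sum_ju_j\le\alpha n\Big\}.$$
For unit $v$, (13) gives $\mathbb EN(v)^2\le\Lambda_\nu$, and $N(v)$ is an $n^{-1/2}$-Lipschitz function of the Gaussian entries. Fix $\delta>0$. By Gaussian concentration and a net of the sphere, $\sup_{|v|=1}N(v)^2\le\Lambda_\nu+\delta$ with probability at least $1-e^{-cn}$ when $n\ge Cd$. By the standard bound for sub-Gaussian rows, $n^{-1}\sum_jX_jX_j^T\succeq(1-\delta)I$ with the same probability. For $\nu>\nu_c$ and small $\delta$, the empirical design thus has $\Lambda_\nu<1/2$, and Theorem 3(i) applies. ∎

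**Proof of Proposition 1.** By Corollary 1 and Theorem 3(ii), there is a distribution $P$ with a positive conditional density and two global minimizers $\theta_1,\theta_2$ of different scales. Put
$$L=\ell_{\theta_2}-\ell_{\theta_1},\qquad g=\tanh L-\mathbb E[\tanh L\mid X].$$
Then $|g|\le2$. Also $\mathbb E[gL]>0$, because $L$ is not constant given $X$.

Let $P_\pm$ have density $1\pm\epsilon g$ with respect to $P$, where $\epsilon=1/(8\sqrt t)$. These distributions have the same design as $P$. Hyperplanes are $P$-null and $P_\pm\le2P$, so Lemma 6 gives Assumption 2 for both, with $R$ independent of $t$. For every $\theta$,
$$\mathcal E_+(\theta)+\mathcal E_-(\theta)\ge2F(\theta)-F_+(\theta_1)-F_-(\theta_2)\ge\epsilon\,\mathbb E[gL].$$
The $\chi^2$ divergence between $P_+$ and $P_-$ is at most $1/(3t)$, so their $t$-fold products are within $1/2$ in total variation. Hence the two risks of any estimator sum to at least $\epsilon\,\mathbb E[gL]/2$. ∎
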